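\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Norm}[1]{\Big\|#1\Big\|}

\begin{document}
\title{A short solution of the boundary problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a set of norm one functionals on a real Banach space such that every vector attains its norm at some member of $B$. Answering a question of Godefroy, Pfitzner proved that a bounded set which is compact for pointwise convergence on $B$ is weakly compact. We give a short elementary proof which uses neither Rosenthal's $l^1$-theorem nor Simons' inequality nor James' theorem. It also applies to relatively countably compact sets.
\end{abstract}
\maketitle

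\noindent
We are concerned with the following notion.

\begin{definition}
A boundary for a real Banach space $X$ is a set $B\subset X^*$ of norm one functionals such that, for every $x\in X$, some $b\in B$ satisfies $b(x)=\norm{x}$.
\end{definition}

\noindent
Godefroy's boundary problem \cite{God} is the question whether a bounded $\sigma(X,B)$-compact set has to be weakly compact. Bourgain and Talagrand \cite{BT} had proved this when $B$ consists of the extreme points of the dual unit ball, and Pfitzner \cite{Pf1} proved it in general. We reprove his result as Theorem \ref{main}. The argument has two ingredients: a diagonal extraction, after which all cluster points of a sequence are equally far from any given vector of its span (Lemma \ref{diag}), and the maximization of a continuous function over the subsets of $\N$ (Lemma \ref{key}). The only Banach space theorem that we quote is the one of Eberlein and \v{S}mulian, in the very last step.

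Pfitzner's proof proceeds by excluding $l^1$-sequences. It relies on Behrends' quantitative form \cite{Beh} of Rosenthal's theorem, on Simons' equality (a consequence of the inequality in \cite{Sim}) and on a tree construction of Hagler--Johnson type. Gasparis \cite{Gas} proved a closely related extension of James' theorem without Simons' inequality, but still with Rosenthal's theorem, James' distortion theorem and a tree. None of these tools occurs below, and $l^1$-sequences need no separate treatment. Since James' characterization of reflexivity follows at once from the boundary theorem (see \cite[\S 1]{Pf2}), it receives a short proof as well.

Several ideas are borrowed. Lemma \ref{diag} is a version, for cluster points, of the subsequence lemma in Pryce's proof \cite{Pry} of James' theorem \cite{Jam}. The final contradiction comes from a functional which norms a series $\sum t_n(x_n-w)$, as it does in \cite{Jam,Pry,Pf1}. Coefficients chosen by the intermediate value theorem were used by Gasparis \cite[Section 3]{Gas} as a substitute for Simons' inequality. The new step is the maximization in Lemma \ref{key}, and its purpose is the following. If a bounded sequence $(x_n)$ does not tend weakly to $w$, Simons' equality yields some $b\in B$ such that $b(x_n-w)$ stays away from zero on an infinite set of indices. But this set depends on $b$, and $w$ need not be a cluster point along it. Lemma \ref{key} produces such a set in terms of norms alone. Lemma \ref{diag} then allows us to replace $w$ by a cluster point along that very set without changing the norms.

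\smallskip
In what follows $X$ is a real Banach space and $B$ is a boundary for $X$. Bounded means norm bounded, and $\N=\{1,2,\ldots\}$. As in \cite{Pf1}, the prefix ``$B$-'' refers to the topology $\sigma(X,B)$ of pointwise convergence on $B$, which is Hausdorff and coarser than the weak topology.

\bigskip
Given a bounded sequence $(x_n)$ in $X$ and an infinite set $N\subset\N$, let $C(N)$ be the set of $B$-cluster points in $X$ of $(x_n)_{n\in N}$. We need two evident properties of these sets:
\begin{gather}
C(M)\subset C(N)\quad\text{if $M\setminus N$ is finite},\label{mono}\\
\liminf_{n\in N}b(x_n)\le b(w)\le\limsup_{n\in N}b(x_n)\quad\text{if $w\in C(N)$ and $b\in B$}.\label{between}
\end{gather}
By \eqref{between}, every $w\in C(N)$ satisfies $\norm{w}\le\sup_n\norm{x_n}$.

\begin{lemma}\label{diag}
Let $(x_n)$ be a bounded sequence, each of whose subsequences has a $B$-cluster point in $X$, and let $Y$ be its norm closed linear span. Then there is an infinite set $N\subset\N$ such that
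\begin{equation}\label{equal}
\norm{y-w}=\norm{y-w'}\quad\text{for all $y\in Y$ and $w,w'\in C(N)$}.
\end{equation}
\end{lemma}

\begin{proof}
Let $(y_k)$ list a countable dense subset of $Y$, each element being repeated infinitely often. We construct infinite sets $\N=N_0\supset N_1\supset\cdots$. Given $N_{k-1}$, put
\[
r_k=\sup\{\norm{y_k-w} : w\in C(N_{k-1})\}
\]
and choose $v\in C(N_{k-1})$ and $b\in B$ with $b(y_k-v)>r_k-1/k$. By \eqref{between} the set
\[
N_k=\{n\in N_{k-1} : b(y_k-x_n)>r_k-1/k\}
\]
is infinite, and by \eqref{between} and \eqref{mono}
\[
r_k-1/k\le b(y_k-w)\le\norm{y_k-w}\le r_k\quad\text{for all $w\in C(N_k)$}.
\]
Now take $N=\{n_1<n_2<\cdots\}$ with $n_k\in N_k$. Any $w,w'\in C(N)$ belong to all the sets $C(N_k)$, so $\norm{y_k-w}$ and $\norm{y_k-w'}$ differ by at most $1/k$. Because of the repetitions, \eqref{equal} holds on a dense subset of $Y$, and hence on $Y$.
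\end{proof}

The next lemma does not involve the boundary.

\begin{lemma}\label{key}
Let $(z_n)$ be a bounded sequence in $X$ and let $\eps>0$. Suppose that some $f\in X^*$ of norm one satisfies $f(z_n)\ge2\eps$ for all $n$. Then there are a summable sequence of numbers $t_n>0$ and an infinite set $M\subset\N$ such that
\begin{equation}\label{drop}
\Norm{\sum_{n\in M}t_nz_n}-\Norm{\sum_{n\in M\setminus\{m\}}t_nz_n}\ge\eps t_m\quad\text{for all $m\in M$}.
\end{equation}
\end{lemma}

\begin{proof}
For numbers $t_n\ge0$ still to be chosen and finite $F\subset\N$, write
\[
\varphi(F)=\Norm{\sum_{n\in F}t_nz_n}-\eps\sum_{n\in F}t_n .
\]
Estimating the norm from below by $f$ gives $\varphi(F)\ge\eps\sum_{n\in F}t_n$. We choose $t_1,t_2,\ldots$ successively so that
\begin{equation}\label{levels}
\max_{F\subset\{1,\ldots,k\}}\varphi(F)=1-2^{-k}\quad\text{for all $k\ge0$}.
\end{equation}
For $k=0$ this just says $\varphi(\emptyset)=0$. Once $t_1,\ldots,t_{k-1}$ are fixed, the left side of \eqref{levels} is a continuous function of $t_k\in[0,\infty)$ which equals $1-2^{-(k-1)}$ at $t_k=0$ and is at least $\eps t_k$. So it takes the value $1-2^{-k}$ at some $t_k>0$.

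We have $\eps\sum_{n\le k}t_n\le\varphi(\{1,\ldots,k\})<1$ for all $k$, so $(t_n)$ is summable. The two series in the definition of $\varphi(F)$ therefore converge for all $F\subset\N$, uniformly in $F$. Thus $\varphi$ is a continuous function on the compact space $\{0,1\}^{\N}$ of all subsets of $\N$, and it attains its maximum at some set $M$. By \eqref{levels} we have $\varphi(M)\ge1$, whereas $\varphi(F)<1$ for every finite $F$. Hence $M$ is infinite. Finally, \eqref{drop} is the inequality $\varphi(M)\ge\varphi(M\setminus\{m\})$.
\end{proof}

\begin{theorem}\label{seq}
Let $(x_n)$ be a bounded sequence, each of whose subsequences has a $B$-cluster point in $X$. Then $(x_n)$ has a weakly convergent subsequence.
\end{theorem}

\begin{proof}
Take $Y$ and $N$ as in Lemma \ref{diag} and fix $w\in C(N)$. We claim that $(x_n)_{n\in N}$ tends weakly to $w$. If not, there are $f\in X^*$ of norm one and $\eps>0$ such that $f(x_n-w)\ge2\eps$ for infinitely many $n\in N$. Lemma \ref{key}, applied along these indices, gives an infinite set $M\subset N$ and summable positive numbers $(t_n)_{n\in M}$ such that \eqref{drop} holds with $z_n=x_n-w$.

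Now pick $w'\in C(M)\subset C(N)$. For a nonempty set $F\subset M$ put $t=\sum_{n\in F}t_n$ and $y=t^{-1}\sum_{n\in F}t_nx_n\in Y$. By \eqref{equal},
\[
\Norm{\sum_{n\in F}t_n(x_n-w')}=t\norm{y-w'}=t\norm{y-w}=\Norm{\sum_{n\in F}t_n(x_n-w)}.
\]
Consequently \eqref{drop} also holds for the vectors $z_n'=x_n-w'$. Let $u=\sum_{n\in M}t_nz_n'$ and take $b\in B$ with $b(u)=\norm{u}$. For every $m\in M$,
\[
t_m\,b(z_m')=b(u)-b(u-t_mz_m')\ge\norm{u}-\norm{u-t_mz_m'}\ge\eps t_m .
\]
So $b(x_m)\ge b(w')+\eps$ for all $m\in M$. Since $w'\in C(M)$, this contradicts \eqref{between}.
\end{proof}

\noindent
{\em Remark.} Of the sets $C(N)$ we have used only that they are nonempty and satisfy \eqref{mono} and \eqref{between}. These two properties are shared by the larger sets $\bigcap_k\overline{\mathrm{co}}^{\,B}\{x_n : n\in N,\ n\ge k\}$, where $\overline{\mathrm{co}}^{\,B}$ is the $B$-closed convex hull. Hence Theorem \ref{seq} remains true if these larger sets are nonempty for all infinite $N$. The resulting compactness criterion is due to Moors \cite{Moo} when $B$ is the set of extreme points. Hardtke \cite{Har} obtained it for several classes of spaces and, in general, under the additional assumption that the intersections meet the set whose compactness is to be shown.

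\begin{theorem}[Pfitzner]\label{main}
If $B$ is a boundary for a real Banach space $X$, then every bounded $B$-compact set $A\subset X$ is weakly compact.
\end{theorem}

\begin{proof}
Every sequence in $A$ has a $B$-cluster point in $X$. By Theorem \ref{seq}, every sequence in $A$ therefore has a subsequence which converges weakly in $X$. The Eberlein--\v{S}mulian theorem \cite[Chapter III]{Die} says that a subset of a Banach space with this property is relatively weakly compact. Up to this point it suffices that $A$ be bounded and relatively countably $B$-compact. Being $B$-compact, $A$ is moreover $B$-closed, hence weakly closed, and so it is weakly compact.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Beh} E. Behrends, \emph{New proofs of Rosenthal's $\ell^1$-theorem and the Josefson--Nissenzweig theorem}, Bull. Polish Acad. Sci. Math. \textbf{43} (1995), 283--295.
\bibitem{BT} J. Bourgain and M. Talagrand, \emph{Compacit\'e extr\'emale}, Proc. Amer. Math. Soc. \textbf{80} (1980), 68--70.
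\bibitem{Die} J. Diestel, \emph{Sequences and Series in Banach Spaces}, Springer, 1984.
\bibitem{Gas} I. Gasparis, \emph{An extension of James's compactness theorem}, arXiv:1407.3655.
\bibitem{God} G. Godefroy, \emph{Boundaries of a convex set and interpolation sets}, Math. Ann. \textbf{277} (1987), 173--184.
\bibitem{Har} J.-D. Hardtke, \emph{Some remarks on stronger versions of the Boundary Problem for Banach spaces}, arXiv:1011.2372.
\bibitem{Jam} R. C. James, \emph{Weakly compact sets}, Trans. Amer. Math. Soc. \textbf{113} (1964), 129--140.
\bibitem{Moo} W. B. Moors, \emph{A characterisation of weak compactness in Banach spaces}, Bull. Austral. Math. Soc. \textbf{55} (1997), 497--501.
\bibitem{Pf1} H. Pfitzner, \emph{Boundaries for Banach spaces determine weak compactness}, Invent. Math. \textbf{182} (2010), 585--604; arXiv:0807.2810.
\bibitem{Pf2} H. Pfitzner, \emph{A conjecture of Godefroy concerning James' theorem}, arXiv:1201.5471.
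\bibitem{Pry} J. D. Pryce, \emph{Weak compactness in locally convex spaces}, Proc. Amer. Math. Soc. \textbf{17} (1966), 148--155.
\bibitem{Sim} S. Simons, \emph{A convergence theorem with boundary}, Pacific J. Math. \textbf{40} (1972), 703--708.
\end{thebibliography}
\end{document}
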